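\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sym}{\mathcal{S}_0}
\newcommand{\dH}{\,d\mathcal{H}^2}
\newcommand{\exe}{E_{\xi,\eta}}
\newcommand{\Qm}{Q_{\xi,\eta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Surface Energy Limit for Landau-de Gennes
Minimizers with a Magnetic Field and Tangential Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
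Bronsard, Louizos and Stantejsky determined the limiting Landau-de Gennes
energy around a large colloid of arbitrary shape, in a uniform magnetic
field and under strong tangential anchoring. We give a short,
self-contained proof of their result. The recovery sequence is defined by
one formula on the whole exterior domain, and its energy is computed by
completing a square. No defect has to be located, counted or glued in.
The proof works for $C^2$ particles and gives an error of order
$\sqrt\eta$ in the upper bound, where $\eta$ is the magnetic coherence
length.

\medskip\noindent
\textbf{Keywords:} Landau-de Gennes energy, nematic colloids, tangential
anchoring, boundary layer, stereographic projection.
\end{abstract}

\section{Introduction}

In this article we revisit the energy asymptotics for a nematic liquid
crystal that surrounds a large particle, is tangent to its surface, and is
aligned by a magnetic field away from it. The conflict between the
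anchoring and the field is resolved in a thin layer, whose cost is to
leading order an integral over the particle surface.

For normal anchoring, this layer was analyzed by Alama, Bronsard and Lamy
\cite{abl} around a sphere, and by Alouges, Chambolle and Stantejsky
\cite{ACS2021,ACS2024} in regimes where line defects also contribute.
Bronsard, Louizos and Stantejsky treated tangential anchoring, first on a
sphere with prescribed boundary values \cite{bls1}, and then on a general
particle with the boundary values left free \cite{bls2}. Our subject is the
main result of \cite{bls2}, for which we know of no other proof. Related
problems with tangential anchoring in bounded domains are studied in
\cite{DayZar,BCS,TaiYu}.

We use the model and notation of \cite{bls2}. The particle $\mathcal D$ is
the closure of a bounded open subset of $\R^3$ with $C^2$ boundary $\M$.
We write $\Omega=\R^3\setminus\mathcal D$ and $d=\dist(\cdot,\mathcal D)$,
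and $\nu$ is the unit normal of $\M$ pointing into $\Omega$. Let $\sym$ be
the space of symmetric traceless $3\times3$ matrices with the Frobenius
norm. For coherence lengths $\xi,\eta>0$ and measurable $W\subset\Omega$,
the energy of an $\sym$-valued map is
\[
  \exe(Q;W)=\int_W \frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)
  +\frac1{\eta^2}g(Q)\,dx\,,\qquad \exe(Q)=\exe(Q;\Omega)\,,
\]
with the potentials
\[
  f(Q)=-\frac12|Q|^2-\tr(Q^3)+\frac34|Q|^4+\frac29\,,\qquad
  g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{|Q|}\,,\qquad g(0)=0\,.
\]
Both potentials are nonnegative, $g$ is continuous away from $0$, and the
zero set of $f$ is\footnote{Write $|Q|=\sqrt{2/3}\,s$. Then
$Q_{33}\le\frac23s$, so $g\ge0$. Also $\tr(Q^3)\le\frac29s^3$, with equality
exactly on $s\N$, and this gives $f(Q)\ge\frac19(s-1)^2(3s^2+4s+2)$ with the
same equality cases.}
\[
  \N=\{n\otimes n-\tfrac13I:\ n\in\Sp\}\,.
\]
Put $c=\sqrt[4]{3/2}$, so that $2c=\sqrt[4]{24}$. For an $\N$-valued map
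$Q=n\otimes n-\frac13I$ one computes
\begin{equation}\label{uniaxial}
  \tfrac12|\nabla Q|^2=|\nabla n|^2\,,\qquad g(Q)=c^2(1-n_3^2)\,.
\end{equation}
With $Q_\infty=e_3\otimes e_3-\frac13I$ and
$\T_\omega=\{v\otimes v-\frac13I:\ v\in\Sp,\ v\cdot\nu(\omega)=0\}$, the
admissible class is
\[
  \A=\{Q\in Q_\infty+H^1(\Omega;\sym):\ Q|_\M(\omega)\in\T_\omega
  \text{ for $\mathcal H^2$-a.e.\ }\omega\in\M\}\,.
\]

Near $\M$ we use the normal coordinates $x=\omega+r\nu(\omega)$. Let
$\kappa_1,\kappa_2$ be the principal curvatures and $\kappa$ their largest
absolute value on $\M$. Fix $0<r_0\le1/(2\kappa)$ so small that these
coordinates are injective on $[0,r_0]\times\M$. They then define a $C^1$
diffeomorphism onto $\overline\Omega\cap\{d\le r_0\}$, under which $d=r$ and
$dx=J\,dr\dH$, where $J=(1+r\kappa_1)(1+r\kappa_2)$ satisfies
\begin{equation}\label{jacobian}
  (1-\kappa r)^2\le J\le\tfrac94\,,\qquad |\partial_rJ|\le3\kappa\,.
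\end{equation}
We recall that an $H^1$ map restricts to an $H^1$ function of
$r\in(0,r_0)$ for a.e.\ $\omega$, and that the value of this function at
$r=0$ is the trace. For measurable $U\subset\M$ and $0<\rho\le r_0$ we set
\[
  \C_\rho(U)=\{\omega+r\nu(\omega):\ \omega\in U,\ 0<r<\rho\}\,,\qquad
  E_0(U)=\sqrt[4]{24}\int_U\Big(1-\sqrt{1-\nu_3^2}\Big)\dH\,.
\]
The letter $C$ denotes constants that depend only on $\mathcal D$ and $r_0$.

\begin{theorem}[Lower Bound]\label{thm:lower}
Suppose that $\xi,\eta\to0$ with $\eta/\xi\to\infty$. Every family
$\Qm\in\A$ satisfies, for each measurable $U\subset\M$,
\[
  \liminf_{\xi,\eta\to0}\ \eta\exe(\Qm;\C_{r_0}(U))\ \ge\ E_0(U)\,.
\]
\end{theorem}

\begin{theorem}[Upper Bound]\label{thm:upper}
For all $\xi>0$ and $0<\eta\le\frac14$,
\begin{equation}\label{global}
  \inf_{Q\in\A}\ \eta\exe(Q)\ \le\ E_0(\M)+C\sqrt\eta\,.
\end{equation}
Moreover, if $\xi,\eta\to0$ with $\eta/\xi\to\infty$ and $\Qm$ is a
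minimizer of $\exe$ in $\A$, then for each measurable $U\subset\M$,
\[
  \limsup_{\xi,\eta\to0}\ \eta\exe(\Qm;\C_{r_0}(U))\ \le\ E_0(U)\,.
\]
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{bls2}, where $\M$ is
of class $C^{2,1}$ and no rate is given. Minimizers exist by
\cite[Proposition 1.1]{bls2}, but we do not use this fact. The proofs below
rely on no result from the papers cited.

For the lower bound, the proof in \cite{bls2} sorts the points of each
normal ray by the position of $Q$ relative to $\N$ and $Q_\infty$, covers the
bad points by intervals, and follows an eigenvector across the gaps. We
return instead to the scheme used for the sphere in \cite[Section 2]{abl} and
\cite{bls1}, which combines one-dimensional compactness with Fatou's lemma.
It adapts to a general particle once the rays are cut at length $\sqrt\eta$
and their initial values are allowed to vary. The limiting one-dimensional
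inequality is that of \cite[Lemma 3.4]{abl}, which follows
Sternberg~\cite{St91}.

The main simplification is in the upper bound. The best boundary director is
the normalized tangential part of $e_3$. It is undefined where $\nu=\pm e_3$,
and this may be an arbitrarily complicated set. In \cite{bls2} the set is
covered by small patches, point defects are inserted according to the degree
of each patch, and the field is completed by extension theorems. A competitor
is then assembled from five types of regions, separately over the upward and
the downward facing parts of $\M$. Two observations replace this construction.

First, we tilt $e_3$ to a nearby unit vector $a$. By Fubini's theorem we can
choose $a$ so that $1/|a\times\nu|$ is integrable on $\M$. The normalized
tangential part of $a$ then has an explicit extension $m$ with finite
Dirichlet energy. Choosing a projection by averaging is the well-known device
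of Hardt, Kinderlehrer and Lin \cite{HKL}. Near its singularities, our
extension resembles the model point defect of \cite[Proposition 4.3]{bls2}.

Second, in stereographic coordinates the optimal profile of \cite{abl} is
multiplication by $e^{-ct}$. We therefore multiply the stereographic
coordinate of $m$ by $e^{-cd/\eta}$. Since $m$ is already defined in the bulk,
its singularities need no further treatment. The energy is found by
completing a square, in the classical manner of Belavin and Polyakov
\cite{BP} and Bogomol'nyi \cite{Bog}.

\paragraph{Organization of the paper.}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. In
Section~\ref{sec:upper} we construct the competitor and deduce
Theorem~\ref{thm:upper}.

\section{The Lower Bound}\label{sec:lower}

We start with a single ray, rescaled by $\eta$.

\begin{lemma}\label{lem:ray}
Fix $\omega\in\M$ and let $T_k,\lambda_k\to\infty$. If
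$P_k\in H^1((0,T_k);\sym)$ and $P_k(0)\in\T_\omega$, then
\[
  L:=\liminf_{k\to\infty}\int_0^{T_k}\frac12|P_k'|^2+\lambda_k^2f(P_k)
  +g(P_k)\,dt\ \ge\ 2c\Big(1-\sqrt{1-\nu_3(\omega)^2}\Big)\,.
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is finite and is a limit. Since $\T_\omega$ is compact
and $f,g\ge0$, the sequence is bounded in $H^1(0,T)$ for every $T$. A
diagonal subsequence converges, weakly in $H^1(0,T)$ and uniformly on $[0,T]$
for every $T$, to a curve $P$ with $P(0)\in\T_\omega$. As
$\int_0^Tf(P_k)\,dt\to0$, this curve lies in $\N$. The map
$n\mapsto n\otimes n-\frac13I$ is a smooth covering of $\N$ by $\Sp$, so
$P=n\otimes n-\frac13I$ with $n\in H^1_{\rm loc}([0,\infty);\Sp)$ and
$n(0)\cdot\nu=0$. Weak lower semicontinuity, the continuity of $g$ near $\N$
and \eqref{uniaxial} give
\[
  L\ \ge\ \int_0^\infty|n'|^2+c^2(1-n_3^2)\,dt
  \ \ge\ 2c\int_0^\infty|n'|\sqrt{1-n_3^2}\,dt
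  \ \ge\ 2c\int_0^\infty|n_3'|\,dt\,,
\]
where the last step uses $n_3'=n'\cdot(e_3-n_3n)$. The first inequality also
shows that $1-n_3^2$ is integrable on $(0,\infty)$, so $\sup|n_3|=1$. Hence
$L\ge2c(1-|n_3(0)|)$. Finally,
$|n_3(0)|=|n(0)\cdot(e_3-\nu_3\nu)|\le\sqrt{1-\nu_3^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to consider a sequence $\xi_k,\eta_k\to0$ with
$\lambda_k=\eta_k/\xi_k\to\infty$ and $\sqrt{\eta_k}\le r_0$. Write
$Q_k=Q_{\xi_k,\eta_k}$ and $T_k=1/\sqrt{\eta_k}$. For a.e.\ $\omega$, the
curves $P_k(t)=Q_k(\omega+\eta_kt\,\nu(\omega))$, $0<t<T_k$, satisfy the
hypotheses of Lemma~\ref{lem:ray}. Let $F_k(\omega)\ge0$ be the integral in
that lemma. Keeping only the normal derivative, substituting $r=\eta_kt$ and
using \eqref{jacobian}, we get
\[
  \eta_kE_{\xi_k,\eta_k}(Q_k;\C_{r_0}(U))
  \ \ge\ \eta_kE_{\xi_k,\eta_k}(Q_k;\C_{\sqrt{\eta_k}}(U))
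  \ \ge\ (1-\kappa\sqrt{\eta_k})^2\int_UF_k\dH\,.
\]
By Fatou's lemma and Lemma~\ref{lem:ray}, the lower limit of the right-hand
side is at least $E_0(U)$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

Our competitor takes values in $\N$, so $\xi$ plays no role in its energy. We
first construct a director field with nearly optimal boundary values, and
then compress it into a layer of width $\eta$.

\begin{lemma}\label{lem:field}
For each $0<\delta\le\frac12$ there is a locally Lipschitz map
$m:\Omega\to\Sp$, constant on $\{d\ge r_0\}$, such that
\[
  m_3\ge-\tfrac12\quad\text{in }\Omega\,,\qquad
  \int_\Omega|\nabla m|^2\,dx\le\frac C\delta\,,
\]
and whose trace satisfies $m\cdot\nu=0$ and $m_3\ge\sqrt{1-\nu_3^2}-2\delta$
a.e.\ on $\M$.
\end{lemma}

\begin{proof}
The cap $K=\{a\in\Sp:|a-e_3|\le\delta\}$ has area $\pi\delta^2$. Fix a unit
vector $\nu$. In spherical coordinates about $\nu$ we have
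$|a\times\nu|=\sin\theta$, and the area element is
$\sin\theta\,d\theta\,d\varphi$. Separating the regions
$|a\times\nu|<\delta$ and $|a\times\nu|\ge\delta$, we find
\[
  \int_K\frac{d\mathcal H^2(a)}{|a\times\nu|}
  \ \le\ 4\pi\arcsin\delta+\frac{\pi\delta^2}{\delta}\ \le\ C\delta\,.
\]
Now take $\nu=\nu(\omega)$ and integrate over $\M$. By Fubini's theorem there
is an $a\in K$ for which $q(\omega)=|a\times\nu(\omega)|$ satisfies
\begin{equation}\label{choice}
  \int_\M\frac{d\mathcal H^2}{q}\ \le\ \frac C\delta\,.
\end{equation}
In particular $q>0$ a.e. With $s=r/r_0$, define
\[
  u=\big(a-(a\cdot\nu)\nu\big)+s\,(a\cdot\nu)\nu
  \quad\text{in }\C_{r_0}(\M)\,,\qquad u=a\quad\text{on }\{d\ge r_0\}\,.
\]
This field is locally Lipschitz with $|\nabla u|\le C$. Since
$(a\cdot\nu)^2=1-q^2$, in $\C_{r_0}(\M)$ we have
\[
  |u|^2=q^2+s^2(1-q^2)\ge\max(q,s)^2\,,\qquad u\cdot a=q^2+s(1-q^2)\ge0\,.
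\]
Thus $m=u/|u|$ is locally Lipschitz in $\Omega$, and
$m_3\ge m\cdot a-\delta\ge-\frac12$. From $|\nabla m|\le|\nabla u|/|u|$,
\eqref{jacobian} and \eqref{choice} we obtain
\[
  \int_\Omega|\nabla m|^2\,dx
  \ \le\ C\int_\M\int_0^1\frac{ds}{\max(q,s)^2}\dH
  \ \le\ C\int_\M\frac2q\dH\ \le\ \frac C\delta\,.
\]
Letting $s\to0$ where $q>0$ shows that the trace of $m$ is
$(a-(a\cdot\nu)\nu)/q$. It is tangent to $\M$, and it satisfies
$m_3\ge m\cdot a-\delta=q-\delta\ge|e_3\times\nu|-2\delta$. As
$|e_3\times\nu|=\sqrt{1-\nu_3^2}$, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:layer}
Let $m$ be as in Lemma~\ref{lem:field} and let $0<\eta\le1$. There is a map
$Q\in\A$ such that, for every $\xi>0$,
\[
  \eta\exe(Q)\ \le\ 2c\int_\M(1-m_3)\dH
  +16\eta\int_\Omega|\nabla m|^2\,dx+C\eta\,.
\]
\end{proposition}

\begin{proof}
The inverse stereographic projection
\[
  \Pi:\R^2\to\Sp\,,\qquad \Pi(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2}\,,
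\]
is conformal with factor $2/(1+|z|^2)$, and $\Pi(0)=e_3$. Since
$m_3\ge-\frac12$, we can write $m=\Pi(z)$ with $|z|^2\le3$, and then
$|\nabla z|\le2|\nabla m|$. The competitor is given by
\[
  w=e^{-cd/\eta}z\,,\qquad n=\Pi(w)\,,\qquad Q=n\otimes n-\tfrac13I\,.
\]
The function $e^{-cd/\eta}$ lies in $H^1(\Omega)$ because $\mathcal D$ is
bounded. Hence $w\in H^1(\Omega;\R^2)$ and $Q-Q_\infty\in H^1(\Omega;\sym)$.
On $\M$ we have $n=m$, so $Q\in\A$. We also record that
\begin{equation}\label{decay}
  0\ \le\ 1-n_3=\frac{2|w|^2}{1+|w|^2}\ \le\ 6e^{-2cd/\eta}\,,\qquad
  \nabla n_3=-\frac{2\nabla|w|^2}{(1+|w|^2)^2}\,.
\end{equation}

By \eqref{uniaxial}, and since $f(Q)=0$, the density of $\eta\exe(Q)$ is
\[
  \mathcal E:=\eta|\nabla n|^2+\frac{c^2}\eta(1-n_3^2)
  =\frac4{(1+|w|^2)^2}\Big(\eta|\nabla w|^2+\frac{c^2}\eta|w|^2\Big)\,.
\]
The product rule gives
$\nabla w+\frac c\eta\,w\otimes\nabla d=e^{-cd/\eta}\nabla z$. Squaring this
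identity and using $|\nabla d|=1$ a.e., we find
\[
  \eta|\nabla w|^2+\frac{c^2}\eta|w|^2
  =\eta e^{-2cd/\eta}|\nabla z|^2-c\,\nabla d\cdot\nabla|w|^2\,.
\]
Together with \eqref{decay}, this yields
\begin{equation}\label{square}
  \mathcal E=\frac{4\eta e^{-2cd/\eta}|\nabla z|^2}{(1+|w|^2)^2}
  +2c\,\nabla d\cdot\nabla n_3
  \ \le\ 16\eta|\nabla m|^2+2c\,\nabla d\cdot\nabla n_3\,.
\end{equation}

It remains to integrate $\nabla d\cdot\nabla n_3$. In $\C_{r_0}(\M)$ it
equals $\partial_rn_3$. For a.e.\ $\omega$, an integration by parts with
$J|_{r=0}=1$, \eqref{jacobian} and \eqref{decay} gives
\[
  \int_0^{r_0}\partial_rn_3\,J\,dr
  =-\Big[(1-n_3)J\Big]_0^{r_0}+\int_0^{r_0}(1-n_3)\,\partial_rJ\,dr
  \ \le\ 1-m_3(\omega)+C\eta\,.
\]
On $\{d>r_0\}$ the map $z$ is constant, so by \eqref{decay} and $\eta\le1$,
\[
  |\nabla n_3|\ \le\ \frac C\eta e^{-2cd/\eta}
  \ \le\ \frac C\eta e^{-cr_0/\eta}e^{-cd}\ \le\ C\eta\,e^{-cd}\,,
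\]
and $e^{-cd}$ is integrable on $\Omega$. Integrating \eqref{square} over
$\Omega$ now proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:field} and Proposition~\ref{prop:layer} provide, for
$0<\delta\le\frac12$, a map $Q\in\A$ with
\[
  \eta\exe(Q)\ \le\ E_0(\M)+C\Big(\delta+\frac\eta\delta+\eta\Big)\,.
\]
The choice $\delta=\sqrt\eta$ gives \eqref{global}.

We localize by passing to the complement, as in \cite{bls2}. The cones over
$U$ and $\M\setminus U$ are disjoint and the energy density is nonnegative.
For minimizers $\Qm$, the bound \eqref{global} and Theorem~\ref{thm:lower}
applied to $\M\setminus U$ therefore give
\begin{align*}
  \limsup_{\xi,\eta\to0}\ \eta\exe(\Qm;\C_{r_0}(U))
  &\ \le\ \limsup_{\xi,\eta\to0}\ \eta\exe(\Qm)
  -\liminf_{\xi,\eta\to0}\ \eta\exe(\Qm;\C_{r_0}(\M\setminus U))\\
  &\ \le\ E_0(\M)-E_0(\M\setminus U)\ =\ E_0(U)\,.\qedhere
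\end{align*}
\end{proof}

\end{document}
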